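\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\val}{\mathit{val}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\dmax}{\hat d}
\newcommand{\su}{\hat u}
\newcommand{\calP}{\mathcal P}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{Strategy Synthesis in Adversarial Patrolling Games by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adversarial patrolling game, a defender walks randomly in a directed graph. An attacker, who knows her strategy and watches her walk, decides when and where to strike. Br\'azdil, Hlin\v{e}n\'y, Ku\v{c}era, \v{R}eh\'ak and Abaffy proved that a finite-memory $\eps$-optimal strategy for the defender can be computed in exponential time. Their proof, like the later proofs that finite memory suffices, first constructs an optimal strategy, then shows that it stays optimal after every history, and then approximates it.

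We give a short proof that needs none of these three steps. We delete the members of a finite set one by one. One of the intermediate sets is the defender's memory, and the order of the deletions shows the attacker how to hold every other strategy to almost the same value. The running time improves, and the existence of an optimal strategy follows in a few lines.
\end{abstract}

\section{Introduction}

A guard who follows a fixed route is easy to evade, so patrols are randomized. The best random choice may depend on everything the guard has done so far. The synthesis problem asks for a finite controller that is almost as good as any such history-dependent rule.

We use the model of Br\'azdil et al.~\cite{BHKRA}. A \emph{patrolling problem} $(U,T,\su,E,d)$ consists of a finite digraph $(U,E)$ in which every node has a successor, a set $T\subseteq U$ of \emph{targets}, an initial target $\su\in T$, and a positive integer \emph{attack length} $d(t)$ for each $t\in T$. We put $n=|U|$ and $\dmax=\max_t d(t)$. A \emph{history} is a finite non-empty walk. A \emph{defender's strategy} $\sigma$ gives, for each history $h$, a distribution $\sigma(h)$ on the successors of its last node. Started at $\su$, it generates a random infinite walk with law $\calP^\sigma$, and $\calP^\sigma(h)$ is the probability that this walk begins with $h$. The strategy has \emph{finite memory} if $\sigma(h)$ is the output of a deterministic finite automaton reading $h$.

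An \emph{attacker's strategy} $\pi$ either waits or attacks a target after each history, and attacks at most once along any walk. An attack on $t$ is detected if the defender visits $t$ in one of the next $d(t)$ steps. Let $p^\sigma_k(h,t)$ be the probability that $\sigma$ visits $t$ in one of the $k$ steps after $h$. Thus $p_0^\sigma=0$ and
\begin{equation}\label{eq-step}
 p^\sigma_k(h,t)=\sigma(h)(t)+\sum_{v\ne t}\sigma(h)(v)\,p^\sigma_{k-1}(hv,t).
\end{equation}
(Terms of weight zero are omitted from all sums.) The defender wins if there is no undetected attack, which has probability
\begin{equation}\label{eq-payoff}
 \calP^\sigma(\pi\text{ never attacks})
 +\sum_{t\in T}\ \sum_{h:\ \pi\text{ attacks $t$ after }h}\calP^\sigma(h)\,p^\sigma_{d(t)}(h,t).
\end{equation}
The infimum of \eqref{eq-payoff} over $\pi$ is $\val(\sigma)$, and $\val=\sup_\sigma\val(\sigma)$. We call $\sigma$ \emph{$\eps$-optimal} if $\val(\sigma)\ge\val-\eps$. We call it \emph{$x$-safe} if $p^\sigma_{d(t)}(h,t)\ge x$ for all $t\in T$ and all $h$ with $\calP^\sigma(h)>0$. By \eqref{eq-payoff}, an $x$-safe strategy has value at least $x$.

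\medskip\noindent
\textbf{A simple example.}
Take two targets of attack length $2$, with all moves allowed. Alternating between them has value $1$. Now let the defender alternate with probability $1-\eta$, and stay at $\su$ forever with a small probability $\eta>0$. This strategy has value $1-\eta$, but it is not $x$-safe for any $x>0$. So a nearly optimal strategy may have very bad histories. Earlier proofs avoid such histories by starting from an exactly optimal strategy.

\medskip\noindent
\textbf{Our contribution.}
We give self-contained proofs of both theorems of \cite{BHKRA} on general patrolling problems.
\begin{itemize}
\item[\textbf{A.}] A finite-memory $\eps$-optimal strategy is computable in time $(\dmax n/\eps)^{\calO(\dmax n^2)}$. This is the main synthesis theorem \cite[Theorem~2.3]{BHKRA}, where the exponent is $\calO(\dmax^2n^2)$.
\item[\textbf{B.}] The defender has an optimal strategy \cite[Theorem~2.1]{BHKRA}.
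\end{itemize}
The separate results of \cite{BHKRA} for the special case $T=U$ are not treated here.

\medskip\noindent
\emph{Comments on \textbf{A}.}
The original proof has four stages.
\begin{enumerate}
\item An optimal strategy is obtained by compactness and by truncating the attacker's strategies.
\item The value is shown to be the same at all initial targets, and optimal strategies are shown to be $\val$-safe.
\item An optimal strategy is rounded, and an induction bounds the change in its visiting probabilities.
\item These probabilities are collected into a finite closed set of tables, and a second induction turns any closed set into an automaton.
\end{enumerate}
We keep a version of the last stage (Lemma~\ref{lem-defender}) and replace the first three by Lemma~\ref{lem-attacker}. The new idea is to argue for the attacker. Those three stages serve to show that the search for a good closed set succeeds. We show instead that the failure to find a better set yields an attack on an \emph{arbitrary} strategy. This needs no limit of strategies and no comparison of initial nodes, and rounding enters only through a one-step inequality.

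\medskip\noindent
\emph{Comments on \textbf{B}.}
We deduce \textbf{B} from \textbf{A}, reversing the order in \cite{BHKRA}. We take a pointwise limit, as they do. Our approximating strategies are already safe, and safety passes directly to the limit.

\medskip\noindent
\textbf{Related work.}
For equal attack lengths, Abaffy et al.~\cite{ABRBKK} computed $\eps$-optimal strategies by a translation to stochastic safety games. Kla\v{s}ka, Ku\v{c}era, Musil and \v{R}eh\'ak showed that finite memory approaches the value in models with edge lengths and imperfect detection~\cite{Regstar}, and for expected detection time~\cite{KKMR}. Both arguments fold the tree of an optimal strategy and rely on stages 1 and 2. Neither gives the time bound in \textbf{A}.

Several of our ingredients are borrowed. The tables, the closed sets and deletion rule~(a) below are adapted from \cite{BHKRA}. Using promised payoffs as states is familiar from the self-generating sets of Abreu, Pearce and Stacchetti~\cite{APS}. Promises on a grid, kept up to an error that grows linearly with time, appear in the work of Bernasconi et al.~\cite{BCMM} on finite-horizon persuasion. Rule~(b) imitates the smallest-last ordering of Matula and Beck~\cite{MB}, and descending along deletion times is the usual attractor argument for games on graphs.

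\section{The results}

\subsection{Computing finite-memory $\eps$-optimal strategies}

If $\eps\ge1$ or $n=1$, every strategy is $(\val-\eps)$-safe. We exclude these trivial cases from the time bound.

\begin{theorem}\label{thm-main}
Given a patrolling problem and $\eps>0$, one can compute in time
$(\dmax n/\eps)^{\calO(\dmax n^2)}$
a finite-memory strategy that is $(\val-\eps)$-safe, and hence $\eps$-optimal.
\end{theorem}

Put $K=\lceil 3\dmax n/\eps\rceil$, $\delta=(n+1)/K$ and $\Gamma=\{0,1/K,2/K,\dots,1\}$. Then $K\ge n$ and $\dmax\delta+1/K\le\eps$.

\begin{definition}
A \emph{promise} $c$ consists of a node $u$ (we say that $c$ is \emph{at} $u$) and numbers $c(k,t)\in\Gamma$ for $0\le k\le\dmax$ and $t\in T$, with $c(0,t)=0$. Its \emph{value} is $\min_{t\in T}c(d(t),t)$.

A \emph{move} of $c$ consists of a $\Gamma$-valued distribution $\mu$ on the successors of $u$, and a promise $c^v$ at $v$ for each $v\in\supp(\mu)$, such that
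\begin{equation}\label{eq-move}
 c(k,t)\ \le\ \delta+\mu(t)+\sum_{v\ne t}\mu(v)\,c^v(k-1,t)
 \qquad(1\le k\le\dmax,\ t\in T).
\end{equation}
It is a move \emph{into} a set $C$ if every $c^v$ belongs to $C$. A set $C$ is \emph{closed} if each of its members has a move into $C$.
\end{definition}

Intuitively, the defender promises to visit $t$ within $k$ steps with probability at least $c(k,t)$. A move hands this obligation on to the next node, up to an error $\delta$. There are $Q=n(K+1)^{\dmax|T|}$ promises.

\medskip\noindent
\textbf{The algorithm.}
Start with the set $C$ of all promises, and repeat the following until $C$ is empty.
\begin{itemize}
\item[(a)] If some member of $C$ has no move into $C$, delete one such member.
\item[(b)] Otherwise, delete a member of $C$ of least value.
\end{itemize}
Rule (b) is used at least once: the all-zero promises form a closed set, so the first of them to go cannot be deleted by (a). Let $\lambda$ be the largest value of a promise deleted by (b), and let $W$ be the set $C$ just before such a deletion. By construction,
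\begin{itemize}
\item every promise of value greater than $\lambda$ is deleted by (a);
\item $W$ is non-empty and closed, and all its members have value at least $\lambda$.
\end{itemize}
The attacker uses the first property and the defender uses the second.

\begin{lemma}\label{lem-attacker}
$\val\le\lambda+1/K$.
\end{lemma}

\begin{proof}
Let $\sigma$ be any strategy. For a history $h$, let $c_h$ be the promise at the last node of $h$ whose entries are the numbers $p^\sigma_k(h,t)$ rounded down to $\Gamma$.

We first exhibit a move of $c_h$. Round the probabilities in $\sigma(h)$ down to $\Gamma$, and give the missing mass to a node that is most likely under $\sigma(h)$. Call the resulting distribution $\mu$. Then $\sigma(h)(v)\le\mu(v)+1/K$ for all $v$. Also $\sigma(h)(v)\ge1/K$ for all $v\in\supp(\mu)$, because a most likely node has probability at least $1/n\ge1/K$. By \eqref{eq-step},
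\begin{align*}
 c_h(k,t)
 &\le \frac1K+\sigma(h)(t)+\sum_{v\ne t}\sigma(h)(v)\,c_{hv}(k-1,t)\\
 &\le \frac{n+1}K+\mu(t)+\sum_{v\ne t}\mu(v)\,c_{hv}(k-1,t).
\end{align*}
So $\mu$ and the promises $c_{hv}$, $v\in\supp(\mu)$, form a move of $c_h$.

Call $h$ \emph{weak} if $c_h$ has value at most $\lambda$. If $h$ is not weak, then $c_h$ was deleted by (a), and at that moment the move above was not a move into $C$. Hence there is a node $v$ such that
\[
 \sigma(h)(v)\ge 1/K\qquad\text{and}\qquad c_{hv}\text{ was deleted strictly before }c_h.
\]
Deletion times can decrease at most $Q-1$ times in a row. Thus, from every history, $\sigma$ reaches a weak history within $Q$ steps with probability at least $K^{-Q}$. The probability of meeting no weak history in the first $jQ$ steps is therefore at most $(1-K^{-Q})^j$, which tends to $0$.

Let the attacker wait for the first weak history $h$, and attack a target $t$ with $c_h(d(t),t)\le\lambda$. He attacks almost surely, and whenever he does, $p^\sigma_{d(t)}(h,t)\le\lambda+1/K$. By \eqref{eq-payoff}, $\val(\sigma)\le\lambda+1/K$.
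\end{proof}

\begin{lemma}\label{lem-defender}
From $W$ one can construct a finite-memory $(\lambda-\dmax\delta)$-safe strategy.
\end{lemma}

\begin{proof}
If $\lambda\le\dmax\delta$, every strategy is $(\lambda-\dmax\delta)$-safe, and we simply fix one successor of each node. So assume $\lambda>\dmax\delta$.

For each $c\in W$, fix a move $(\mu_c,(c^v)_v)$ into $W$. Consider the Markov chain on $W$ that goes from $c$ to $c^v$ with probability $\mu_c(v)$. Let $q_k(c,t)$ be the probability that the chain, started in $c$, enters a promise at $t$ in one of the steps $1,\dots,k$. Then $q_k(c,t)\ge c(k,t)-k\delta$ for $0\le k\le\dmax$. Indeed, both sides vanish for $k=0$, and induction and \eqref{eq-move} give
\begin{align*}
 q_k(c,t)&=\mu_c(t)+\sum_{v\ne t}\mu_c(v)\,q_{k-1}(c^v,t)\\
 &\ge\mu_c(t)+\sum_{v\ne t}\mu_c(v)\,c^v(k-1,t)-(k-1)\delta
 \ \ge\ c(k,t)-k\delta.
\end{align*}
In particular,
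\begin{equation}\label{eq-safe}
 q_{d(t)}(c,t)\ \ge\ \lambda-\dmax\delta\ >\ 0\qquad(c\in W,\ t\in T).
\end{equation}
Taking $t=\su$ shows that $W$ contains a promise $\hat c$ at $\su$. The defender runs the chain from $\hat c$: holding $c$ in memory, she draws the next node $v$ from $\mu_c$ and replaces $c$ by $c^v$. A history $h$ of positive probability determines the current promise $c$, so this strategy $\sigma$ has $p^\sigma_k(h,t)=q_k(c,t)$. By \eqref{eq-safe}, it is $(\lambda-\dmax\delta)$-safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Output the strategy of Lemma~\ref{lem-defender}. By Lemma~\ref{lem-attacker},
\[
 \lambda-\dmax\delta\ \ge\ \val-1/K-\dmax\delta\ \ge\ \val-\eps.
\]
The algorithm has $Q$ rounds. Each round tests at most $Q$ promises against at most $((K+1)Q)^n$ candidate moves, and each test takes time polynomial in $n$, $\dmax$ and $\log K$. The same tests supply the moves needed in Lemma~\ref{lem-defender}. Since $Q=K^{\calO(\dmax n)}$, the total time is $K^{\calO(\dmax n^2)}=(\dmax n/\eps)^{\calO(\dmax n^2)}$.
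\end{proof}

The two lemmas also give $|\val-\lambda|\le\eps$, so the algorithm approximates the value. Appendix~\ref{app-output} writes the strategy in the format of \cite{BHKRA} and computes its exact value. Appendix~\ref{app-fast} lowers the exponent to $\calO(\dmax|T|)$.

\subsection{The existence of an optimal strategy}

\begin{theorem}\label{thm-opt}
Every patrolling problem has a $\val$-safe, and hence optimal, defender's strategy.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-main}, there is a $(\val-1/i)$-safe strategy $\sigma_i$ for each $i\ge2$. There are countably many histories, so a diagonal argument gives a subsequence along which $\sigma_i(h)$ converges to a distribution $\sigma(h)$ for every $h$. The limit $\sigma$ is a strategy. Both $\calP^\sigma(h)$ and $p^\sigma_k(h,t)$ are polynomials in finitely many of its entries. Hence, if $\calP^\sigma(h)>0$, then $\calP^{\sigma_i}(h)>0$ for all large $i$ in the subsequence, and so
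$p^\sigma_{d(t)}(h,t)=\lim p^{\sigma_i}_{d(t)}(h,t)\ge\val$ for every $t\in T$.
\end{proof}

\section{Open problems}

Our bound on the memory grows as $\eps\to0$. The argument therefore does not settle the question, raised in \cite{BHKRA}, of whether some optimal strategy has finite memory. It also uses exponential space. We do not know whether polynomial space suffices to approximate $\val$ when the attack lengths and $1/\eps$ are written in unary.

\begin{thebibliography}{9}

\bibitem{ABRBKK}
M.~Abaffy, T.~Br\'azdil, V.~\v{R}eh\'ak, B.~Bo\v{s}ansk\'y, A.~Ku\v{c}era, and J.~Kr\v{c}\'al.
Solving adversarial patrolling games with bounded error (extended abstract).
In \emph{Proc.\ AAMAS}, 2014.

\bibitem{APS}
D.~Abreu, D.~Pearce, and E.~Stacchetti.
Toward a theory of discounted repeated games with imperfect monitoring.
\emph{Econometrica}, 58:1041--1063, 1990.

\bibitem{BCMM}
M.~Bernasconi, M.~Castiglioni, A.~Marchesi, and M.~Mutti.
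Persuading farsighted receivers in MDPs: the power of honesty.
arXiv:2306.12221, 2023.

\bibitem{BHKRA}
T.~Br\'azdil, P.~Hlin\v{e}n\'y, A.~Ku\v{c}era, V.~\v{R}eh\'ak, and M.~Abaffy.
Strategy synthesis in adversarial patrolling games.
arXiv:1507.03407, 2015.

\bibitem{Regstar}
D.~Kla\v{s}ka, A.~Ku\v{c}era, V.~Musil, and V.~\v{R}eh\'ak.
Regstar: efficient strategy synthesis for adversarial patrolling games.
In \emph{Proc.\ UAI}, 2021. arXiv:2108.08950.

\bibitem{KKMR}
D.~Kla\v{s}ka, A.~Ku\v{c}era, V.~Musil, and V.~\v{R}eh\'ak.
Minimizing expected intrusion detection time in adversarial patrolling.
arXiv:2202.01095, 2022.

\bibitem{MB}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{J.~ACM}, 30:417--427, 1983.

\end{thebibliography}

\appendix

\section{The synthesized strategy and its exact value}\label{app-output}

In \cite{BHKRA}, a finite-memory strategy is written as a tuple $(M,N,m_0,\xi)$. On arriving at a node $u$ with memory $m\in M$, the defender plays $\xi(m,u)$ and updates the memory to $N(m,u)$. The initial memory is $m_0$.

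Suppose $\lambda>\dmax\delta$. Take $M=W\cup\{m_0\}$, $N(m_0,\su)=\hat c$, and $N(c,v)=c^v$ for $v\in\supp(\mu_c)$. For these pairs put $\xi(m,u)=\mu_{N(m,u)}$. The other pairs occur with probability zero and may be given any admissible values.

To evaluate this strategy $\sigma$, choose $\hat c$ in a bottom strongly connected component $B$ of the chain. This is possible by \eqref{eq-safe}, applied to a member of $B$ and to $t=\su$. As in \cite{Regstar}, we then have
\[
 \val(\sigma)=\min_{c\in B,\ t\in T}q_{d(t)}(c,t).
\]
The inequality $\ge$ holds because the chain stays in $B$. The inequality $\le$ holds because the chain almost surely visits every state of $B$, and the attacker can read the current state from the history. The right-hand side is a multiple of $K^{-\dmax}$, and the recurrence for $q_k$ computes it within the time bound.

If $\lambda\le\dmax\delta$, the output strategy is deterministic and needs one memory element. Its value is $0$ or $1$, and is at most $\lambda+1/K\le\eps<1$. Hence it is $0$.

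\section{A faster search for moves}\label{app-fast}

One can decide whether $c$ has a move into $C$ by the dynamic program for knapsack. Go through the successors $v$ of the node of $c$. For each $v$, either set $\mu(v)=0$, or choose a positive $\mu(v)\in\Gamma$ and a promise $c^v\in C$ at $v$, keeping the total mass at most $1$.

A partial choice matters only through its total mass and its contributions to the $\dmax|T|$ quantities $\mu(t)+\sum_{v\ne t}\mu(v)\,c^v(k-1,t)$. All of these are multiples of $K^{-2}$ in $[0,1]$. At each stage we therefore keep at most $(K^2+1)^{\dmax|T|+1}$ vectors, with one witness for each, and extend each in at most $KQ+1$ ways. At the end we look for a vector of mass $1$ that satisfies \eqref{eq-move}. Since $n\le K$, we have $Q=K^{\calO(\dmax|T|)}$, and the whole algorithm runs in time $(\dmax n/\eps)^{\calO(\dmax|T|)}$.

\end{document}
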